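# Fourier-Stieltjes Algebras of Groupoids and the Glimm-Effros Dichotomy

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $G$ be a second countable locally compact groupoid with a Haar system, and let $\mathcal B(G)$ be the span of its Borel positive definite functions. The main theorem of a paper of Ramsay and Walter states that $\mathcal B(G)$ is a Banach algebra in the norm of completely bounded multipliers of a $C^*$-algebra $M^*(G)$. We prove that this holds if and only if the orbit space of $G$ is $T_0$. In that case more is true: $\mathcal B(G)$ is the algebra of all bounded multipliers, and the operator norm, the completely bounded norm and the coefficient norm coincide. For every other groupoid, including that of an irrational rotation, the statement is false. We also prove a form of the theorem that holds for every $G$: the algebra $\mathcal B(G)$ consists exactly of the decomposable multipliers of $M^*(G)$, and Haagerup's decomposable norm is its coefficient norm. The proof extends Eymard's duality between $B(G)$ and $C^*(G)$ to the Borel theory of groupoids.

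## Introduction

Two subjects meet in this paper: Fourier-Stieltjes algebras and the descriptive theory of orbit spaces. We review each, then state the results and describe the plan. Definitions are in Section 1.

Eymard [Ey] normed the Fourier-Stieltjes algebra of a locally compact group as the dual of the group $C^*$-algebra. Walter [W] showed that the same norm is obtained by letting the functions act on that algebra as completely bounded multipliers. Ramsay and Walter [R-W] took this as the definition of the norm for a groupoid $G$ with unit space $X$. Each $b\in\mathcal B(G)$ gives a multiplication operator $T_b$ on $M^*(G)$, and their main result, Theorem 6.1, asserts that $\mathcal B(G)$ is complete in the norm $\|T_b\|_{cb}$.

Renault [Re2] worked instead with one fixed quasiinvariant measure. He used the *coefficient norm*, which measures the sections needed to write $b$ as a coefficient of a representation, and he showed that in the measured setting it is a completely bounded multiplier norm. Paterson developed a theory of continuous coefficients [Pa1] and proved a further duality theorem for a fixed measure [Pa2]. Haagerup's decomposable norm [H2] has been identified with the Fourier-Stieltjes norm for discrete groups by Arhancet and Kriegler [A-K], and for twisted actions of discrete groupoids by Buss, Kwaśniewski, McKee and Skalski [B-K-M-S]. None of these results addresses the special difficulty of the Borel theory, which is that one representation must serve for all quasiinvariant measures at once.

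The second subject begins with Glimm [G] and Effros [Ef]. They showed that an orbit space is either well behaved or contains a copy of the relation $E_0$ of eventual agreement of binary sequences. Ramsay [R] extended this to groupoids, and Harrington, Kechris and Louveau [H-K-L] to all Borel equivalence relations. From the point of view of Baire category, $E_0$ does not behave like an amenable relation. This is a theme of the generic dynamics of Sullivan, Weiss and Wright [S-W-W], in which cocycles that are ergodic for category have been studied with values in arbitrary countable groups (see [Ku]).

Our results are as follows.

(I) For every $G$, a multiplier $b$ belongs to $\mathcal B(G)$ if and only if $T_b$ is decomposable. The norm $\|T_b\|_{dec}$ equals the coefficient norm and makes $\mathcal B(G)$ a Banach algebra (Theorem 4.2).

(II) For every $G$, the space $\mathcal B(G)$ is isometric to the space of all decomposable $C_0(X)$-bimodule maps from $C^*(G)$ to a $C^*$-algebra attached to the orbits. For a group this is Eymard's duality (Theorem 4.1).

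(III) If $X/G$ is $T_0$, every bounded multiplier belongs to $\mathcal B(G)$, and $\|T_b\|$, $\|T_b\|_{cb}$ and the coefficient norm are equal (Theorem 5.1).

(IV) If $X/G$ is not $T_0$, then $\mathcal B(G)$ is not complete in the norm $\|T_b\|_{cb}$ (Theorem 6.5). If $G$ is also étale, this can be shown with continuous functions (Theorem 7.1).

Statement (III) covers groups, bundles of groups, transitive groupoids and proper groupoids. Statement (IV) covers irrational rotations, Kronecker flows and $E_0$ itself.

Thus Theorem 6.1 of [R-W] is false as stated, and (III) and (IV) give its exact range of validity. The gap occurs at the start of the completeness argument. There a series with summable completely bounded norms is lifted, by Theorem 5.3 of that paper, to a summable series of positive definite matrices. That theorem controls the matrices only by the coefficient norm, and we show that the two norms need not be equivalent. The examples in Section 7 of [R-W] concern a different phenomenon, since their limit functions remain in $\mathcal B(G)$.

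Section 1 gives background and Section 2 some lemmas on measures. Section 3 treats one measure at a time. Section 4 proves (I) and (II), Section 5 proves (III), and Sections 6 and 7 prove (IV).

## 1. Background

This section fixes notation and states the results we quote. Numbers of statements in [R-W] refer to the arXiv version.

### Groupoids and their algebras

Throughout, $G$ is a second countable, locally compact Hausdorff groupoid with unit space $X$, range and source maps $r,s$, and left Haar system $\lambda$. We put $xG=r^{-1}(x)$ and $G|Y=r^{-1}(Y)\cap s^{-1}(Y)$. We write $x\sim y$ if some arrow joins $x$ and $y$, and $[x]$ for the orbit of $x$. The orbit space $X/G$ has the quotient topology.

For a probability measure $\mu$ on $X$, let $\lambda^\mu=\int\lambda^x\,d\mu(x)$. Let $\mathcal Q$ be the set of $\mu$ for which $\lambda^\mu$ is equivalent to its image $(\lambda^\mu)^{-1}$ under inversion. A Borel subset of $G$ is *negligible* if it is $\lambda^\mu$-null for every $\mu\in\mathcal Q$. Functions that agree off a negligible set are identified.

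For $\mu\in\mathcal Q$, let $\nu_\mu$ be the geometric mean of $\lambda^\mu$ and $(\lambda^\mu)^{-1}$. It is a Radon measure equivalent to $\lambda^\mu$. If $\mu,m\in\mathcal Q$ and $\mu=k^2m$ with $k\ge0$, then

$$\nu_\mu=(k\circ r)(k\circ s)\,\nu_m. \tag{1.1}$$

A *representation* $\pi$ of $G$ is a Borel unitary action on a Borel bundle $\mathcal H$ of separable Hilbert spaces over $X$. Borel sections $\xi,\eta$ give the *coefficient*

$$[\pi,\xi,\eta](\gamma)=(\pi(\gamma)\xi(s\gamma)\mid\eta(r\gamma)).$$

Let $\mathcal M_c(G)$ be the convolution algebra of bounded Borel functions with compact support. For $\mu\in\mathcal Q$ it has a $*$-representation $\pi^\mu$ on $L^2(\mu;\mathcal H)$, given by

$$(\pi^\mu(f)\xi\mid\eta)=\int f\,[\pi,\xi,\eta]\,d\nu_\mu. \tag{1.2}$$

We write $\rho^\mu$ for $\pi^\mu$ when $\pi$ is the trivial one-dimensional representation.

The $C^*$-algebra $M^*(G)$ is the separated completion of $\mathcal M_c(G)$ for the seminorm $\sup_{\pi,\mu}\|\pi^\mu(f)\|$, and $C^*(G)$ is the closure of $C_c(G)$ in it. A bounded Borel function $h$ on $X$ acts on $M^*(G)$ by $hf=(h\circ r)f$ and $fh=(h\circ s)f$. Each $\pi^\mu$ carries this action to multiplication by $h$. The action of $C_0(X)$ preserves $C^*(G)$.

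**Theorem 1.1** [Re1]. Every nondegenerate representation of $C^*(G)$ on a separable Hilbert space is unitarily equivalent to some $\pi^\mu$.

### Positive definite functions

A bounded Borel function $p$ on $G$ is *positive definite* if

$$\iint p(\beta^{-1}\alpha)f(\alpha)\overline{f(\beta)}\,d\lambda^x(\alpha)\,d\lambda^x(\beta)\ge0 \tag{P}$$

for all $x\in X$ and $f\in C_c(G)$. The span of these functions is $\mathcal B(G)$. The following result precedes, and is independent of, the step discussed in the Introduction.

**Theorem 1.2** [R-W, Theorem 3.5 and its proof]. If $p$ is positive definite and $|p|\le C$, then $p=[\pi,\xi,\xi]$ off a negligible set, for some $\pi$ and $\xi$ with $\|\xi\|_\infty^2\le C$.

By direct sums and polarization, $\mathcal B(G)$ is the set of classes of coefficients with bounded sections. The coefficient norm is

$$\|b\|_{\mathcal B}=\inf\{\|\xi\|_\infty\|\eta\|_\infty : b=[\pi,\xi,\eta]\text{ off a negligible set}\}.$$

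We have $|b|\le\|b\|_{\mathcal B}$ off a negligible set, and tensor products show that the norm is submultiplicative. Suppose $b_n=[\pi_n,\xi_n,\eta_n]$ with $\|\xi_n\|_\infty=\|\eta_n\|_\infty$ and $\sum\|\xi_n\|_\infty^2<\infty$. The direct sum then represents $\sum b_n$ with norm at most $\sum\|\xi_n\|_\infty^2$. This gives the triangle inequality and completeness. So, as in the measured case [Re2], $\mathcal B(G)$ is a Banach algebra in the coefficient norm. The question is how this norm is related to operators.

### Multipliers

A bounded Borel function $b$ on $G$ is a *multiplier* if $f\mapsto bf$ induces a bounded operator $T_b$ on $M^*(G)$. Since

$$(\rho^\mu(bf)1\mid1)=\int bf\,d\nu_\mu, \tag{1.3}$$

the operators $\rho^\mu(bf)$, $f\in C_c(G)$, determine $b$ almost everywhere for $\lambda^\mu$. In particular $T_b$ determines the class of $b$.

A linear map $\Phi:A\to B$ between $C^*$-algebras is *decomposable* [H2] if there is a completely positive map $\Psi=(\Psi_{ij}):A\to M_2(B)$ with $\Psi_{21}=\Phi$. The infimum of $\max(\|\Psi_{11}\|,\|\Psi_{22}\|)$ over such $\Psi$ is $\|\Phi\|_{dec}$. It dominates $\|\Phi\|_{cb}$, and it does not increase when $\Phi$ is composed with $*$-homomorphisms.

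We use Stinespring's theorem, including uniqueness of the minimal dilation. We also use the fact that a completely bounded map $\Phi:A\to\mathcal L(H)$ has the form $V_2^*L(\cdot)V_1$, with $L$ a representation and $\|V_j\|^2=\|\Phi\|_{cb}$ (see [Pl]).

### The orbit space

We use the Arsenin-Kunugui theorem [Ke, 18.18]: a Borel subset of a product of two Polish spaces whose sections are $\sigma$-compact has Borel projection, and contains the graph of a Borel function on that projection.

Let $\Omega=\{0,1\}^{\mathbb N}$. Write $zF_nw$ if $z_k=w_k$ for all $k>n$, and let $E_0=\bigcup_nF_n$.

**Theorem 1.3** [R, H-K-L].

(a) If $X/G$ is $T_0$, there is a Borel map $\tau:X\to X$, constant on orbits, with $\tau(x)\sim x$ for all $x$.

(b) If $X/G$ is not $T_0$, there is a continuous injection $\iota:\Omega\to X$ such that $\iota z\sim\iota w$ if and only if $zE_0w$.

Indeed, the orbit relation is $\sigma$-compact. By [R, Theorem 2.1], $X/G$ is $T_0$ exactly when the orbits are the fibers of a Borel map $X\to\mathbb R$. If there is such a map, uniformization gives (a). If there is none, (b) is the theorem of [H-K-L].

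## 2. Measure Theoretic Preparation

The lemmas of this section allow us to assemble a Borel function on $G$ from functions that are given almost everywhere on each orbit.

Fix a Borel function $f_0>0$ on $G$ such that each $\lambda_1^x=f_0\lambda^x$ is a probability measure. Let $\mu_x$ be the image of $\lambda_1^x$ under $s$. Let $\theta_x$ be the image of $\lambda_1^x\times\lambda_1^x$ under $(\alpha,\beta)\mapsto\beta^{-1}\alpha$. These probability measures are concentrated on $[x]$ and $G|[x]$ respectively, and depend on $x$ in a Borel way.

**Lemma 2.1.** Each $\mu_x$ lies in $\mathcal Q$, and $\theta_x$ is equivalent to $\lambda^{\mu_x}$. If $x\sim y$, then $\mu_x$ and $\mu_y$ are equivalent. A Borel set is negligible if and only if it is $\theta_x$-null for every $x$.

**Proof.** For fixed $\beta\in xG$, the map $\alpha\mapsto\beta^{-1}\alpha$ carries $\lambda_1^x$ to a measure equivalent to $\lambda^{s\beta}$. Hence $\theta_x$ is equivalent to $\lambda^{\mu_x}$. As $\theta_x$ is invariant under inversion, $\mu_x\in\mathcal Q$. Left translation by an arrow preserves $s$ and the Haar system, which gives the second assertion.

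If $\mu\in\mathcal Q$, the images of $\int\lambda_1^x\,d\mu(x)$ under $r$ and $s$ are equivalent. These images are $\mu$ and $\int\mu_x\,d\mu(x)$. So a set that is null for every $\lambda^{\mu_x}$ is null for $\lambda^\mu$. $\square$

The next lemma is Doob's theorem on measurable densities.

**Lemma 2.2.** Let $T$ be a standard Borel space. For $t\in T$ let $m_t\ge0$ and $m_t'\ll m_t$ be Radon measures on $G$, the second complex. Suppose $m_t(f)$ and $m_t'(f)$ are Borel in $t$ for each $f\in C_c(G)$. Then $m_t'=D(t,\cdot)m_t$ for some Borel function $D$ on $T\times G$.

**Proof.** Take a refining sequence of countable partitions of $G$ into relatively compact Borel sets that generates the Borel structure. Let $D_n(t,\gamma)=m_t'(E)/m_t(E)$, where $E$ is the cell of the $n$th partition containing $\gamma$, and $0/0=0$. These functions are Borel. By martingale convergence we may take $D=\lim D_n$ where the limit exists, and $D=0$ elsewhere. $\square$

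In particular, $d\lambda^{\mu_x}/d(\lambda^{\mu_x})^{-1}$ has a jointly Borel version, so $\nu_{\mu_x}$ is Borel in $x$. Write $\rho_x=\rho^{\mu_x}$. By (1.2) and uniform approximation,

$$x\mapsto(\rho_x(a)g\mid g')\ \text{ is Borel} \tag{2.1}$$

for every $a\in M^*(G)$ and all bounded Borel functions $g,g'$ on $X$.

The averaging in the next proof comes from Step 6 of the proof of [R-W, Theorem 4.6].

**Lemma 2.3.** Let $P$ be a Borel function on $X\times G$ with $|P|\le C$. Suppose that $P(x,\cdot)=P(y,\cdot)$ $\theta_x$-a.e. whenever $x\sim y$. Then there is a Borel function $p$ on $G$, with $|p|\le C$, such that $p=P(x,\cdot)$ $\theta_x$-a.e. for every $x$.

**Proof.** Put $p(\gamma)=\int P(y,\gamma)\,d\mu_{r\gamma}(y)$, and fix $x$. By Fubini's theorem, for $\theta_x$-almost every $\gamma$ we have $P(y,\gamma)=P(x,\gamma)$ for $\mu_x$-almost every $y$. If such a $\gamma$ lies in $G|[x]$, then $\mu_{r\gamma}$ is equivalent to $\mu_x$, so $p(\gamma)=P(x,\gamma)$. $\square$

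Call a $2\times2$ matrix $(p_{ij})$ of bounded Borel functions *positive at $x$* if

$$\sum_{i,j}\iint p_{ij}(\beta^{-1}\alpha)f_j(\alpha)\overline{f_i(\beta)}\,d\lambda^x(\alpha)\,d\lambda^x(\beta)\ge0 \tag{2.2}$$

for all $f_1,f_2\in C_c(G)$, or equivalently for all $f_1,f_2\in L^1(\lambda^x)$. This depends only on the $\theta_x$-classes of the entries. By left invariance, it is unchanged if $x$ is replaced by another point of its orbit. A matrix $([\pi,\xi_j,\xi_i])$ with bounded sections is positive at every $x$, because the left side of (2.2) is then

$$\Big\|\sum_j\int f_j(\alpha)\pi(\alpha)\xi_j(s\alpha)\,d\lambda^x(\alpha)\Big\|^2 .$$

The converse is the matrix method of [Re2] and [R-W].

**Lemma 2.4.** If $(p_{ij})$ is positive at every $x$ and $|p_{ij}|\le C$, then $p_{21}=[\pi,\xi,\eta]$ off a negligible set, with $\|\xi\|_\infty^2,\|\eta\|_\infty^2\le C$.

**Proof.** Let $I_2$ be the full equivalence relation on $\{1,2\}$. The function $(\gamma,(i,j))\mapsto p_{ij}(\gamma)$ is positive definite on $G\times I_2$. By Theorem 1.2 it equals $[\pi',\zeta,\zeta]$ off a negligible set, with $\|\zeta\|_\infty^2\le C$. Take

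$$\pi(\gamma)=\pi'(\gamma,(2,2)),\qquad \xi(x)=\pi'(x,(2,1))\zeta(x,1),\qquad \eta(x)=\zeta(x,2).\qquad\square$$

## 3. Multipliers and a Single Measure

Here we compare multipliers with coefficients for one $\mu\in\mathcal Q$ at a time. Results of this kind are in [Re2] and [Pa2]. We include proofs because Section 4 needs a construction that involves no choices.

**Lemma 3.1.** Every $b\in\mathcal B(G)$ is a multiplier, and $\|T_b\|_{dec}\le\|b\|_{\mathcal B}$.

**Proof.** Let $b=[\sigma,\xi_1,\xi_2]$ with $\|\xi_j\|_\infty^2\le C$, and put $p_{ij}=[\sigma,\xi_j,\xi_i]$. Given $\pi$ and $\mu$, let $V_j\zeta=\xi_j\otimes\zeta$, so that $\|V_j\|^2\le C$. By (1.2),

$$\pi^\mu(p_{ij}f)=V_i^*(\sigma\otimes\pi)^\mu(f)V_j. \tag{3.1}$$

Thus $\|T_{p_{ij}}\|\le C$, and the map $(T_{p_{ij}})$ into $M_2(M^*(G))$ is completely positive. Its $(2,1)$ entry is $T_b$. $\square$

That the operators dilating a bimodule map can be taken to be module maps is known; see [Pa2], where an invariant mean is used. Two projections achieve the same thing canonically.

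**Lemma 3.2.** Let $\mu\in\mathcal Q$, and let $L$ be a nondegenerate representation of $A=C^*(G)$ on a separable space $\mathcal K$. Let $V_1,V_2:L^2(\mu)\to\mathcal K$ be bounded operators such that $\Phi=V_2^*L(\cdot)V_1$ is a $C_0(X)$-bimodule map. Define

$$W_1=Q_1V_1,\qquad W_2=Q_2V_2,$$

where $Q_1$ projects onto the closed span of $L(A)V_2L^2(\mu)$, and $Q_2$ onto the closed span of $L(A)W_1L^2(\mu)$. Then $\Phi=W_2^*L(\cdot)W_1$. Moreover, there are a representation $\sigma$ of $G$ and Borel sections $\xi_j$, with $\|\xi_j\|_\infty\le\|V_j\|$, such that

$$W_i^*L(f)W_j=\rho^\mu([\sigma,\xi_j,\xi_i]f)\qquad(f\in C_c(G)).$$

**Proof.** Extend $L$ to $C_0(X)$. Both projections commute with $L(A)$, hence with $L(C_0(X))$. The definitions give

$$\Phi(a)=V_2^*L(a)W_1=W_2^*L(a)W_1.$$

For $h\in C_0(X)$ and $a\in A$,

$$V_2^*L(a)(L(h)V_1-V_1h)=\Phi(ah)-\Phi(a)h=0.$$

Hence $Q_1(L(h)V_1-V_1h)=0$, that is, $L(h)W_1=W_1h$. Similarly,

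$$(V_2^*L(h)-hV_2^*)L(a)W_1=\Phi(ha)-h\Phi(a)=0.$$

Hence $(V_2^*L(h)-hV_2^*)Q_2=0$, and taking adjoints shows that $W_2$ also intertwines $C_0(X)$.

Replacing $L$ by $L\oplus\rho^\mu$ does not change $W_i^*L(\cdot)W_j$. By Theorem 1.1 we may identify this sum with some $\sigma^m$. An operator that intertwines $C_0(X)$ intertwines all bounded Borel functions. Applied to the inclusion of the second summand, this gives $\mu=k^2m$ for some $k\ge0$. Applied to $W_j$, it gives $W_jg=g\zeta_j$ for bounded $g$, where $\zeta_j=W_j1$.

For each Borel set $E\subseteq X$,

$$\int_E\|\zeta_j\|^2\,dm=\|W_j1_E\|^2\le\|V_j\|^2\int_Ek^2\,dm.$$

So $\zeta_j=k\xi_j$ $m$-a.e., for a Borel section $\xi_j$ bounded by $\|V_j\|$. The formula now follows from (1.1) and (1.2). $\square$

**Theorem 3.3.** Let $b$ be a multiplier and $\mu\in\mathcal Q$. Then $b=[\sigma,\xi_1,\xi_2]$ $\lambda^\mu$-a.e., with $\|\xi_j\|_\infty^2\le\|T_b\|$. Moreover $\|T_b\|_{cb}=\|T_b\|$.

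**Proof.** The map $\Phi=\rho^\mu\circ T_b$ is a bimodule map over the bounded Borel functions on $X$. We apply an argument of Smith [S]. Given $g,g'\in L^2(\mu)^n$, with pointwise Euclidean norms $|g|$ and $|g'|$, write $g_j=u_j|g|$ and $g_i'=v_i|g'|$. Here $u_j,v_i$ are Borel, $\sum|u_j|^2\le1$ and $\sum|v_i|^2\le1$. For $(a_{ij})\in M_n(M^*(G))$,

$$\sum_{i,j}(\Phi(a_{ij})g_j\mid g_i')=\Big(\Phi\Big(\sum_{i,j}\bar v_ia_{ij}u_j\Big)|g|\ \Big|\ |g'|\Big),$$

and $\|\sum\bar v_ia_{ij}u_j\|\le\|(a_{ij})\|$. Hence $\|\Phi\|_{cb}\le\|T_b\|$.

On $C^*(G)$, therefore, $\Phi=V_2^*L(\cdot)V_1$ with $\|V_j\|^2\le\|T_b\|$. Compressing to the closed span of $L(C^*(G))V_1L^2(\mu)$ makes $L$ nondegenerate and its space separable. Lemma 3.2 and (1.3) give the first assertion. Then (3.1) gives $\|\pi^\mu\circ T_b\|_{cb}\le\|T_b\|$ for all $\pi$ and $\mu$, which proves the second. $\square$

**Lemma 3.4.** Let $b_n$ be uniformly bounded Borel functions with $\|b_n\|_{\mathcal B}\le C$, converging pointwise to $b$. Then $b$ is a multiplier and $\|T_b\|_{cb}\le C$.

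**Proof.** By dominated convergence in (1.2), $\pi^\mu(b_nf)\to\pi^\mu(bf)$ weakly for each $f\in\mathcal M_c(G)$. Lemma 3.1 gives $\|T_b\|\le C$, and Theorem 3.3 applies. $\square$

## 4. Decomposable Maps

We can now prove the results that hold for every groupoid. Let $\rho=\bigoplus_{x\in X}\rho_x$, and let $M_t^*(G)=\rho(M^*(G))$. This $C^*$-algebra is a $C_0(X)$-bimodule, and it is $\mathbb C$ when $G$ is a group. For a multiplier $b$, let

$$S_b:C^*(G)\to M_t^*(G)$$

be the restriction of $\rho\circ T_b$. The overall plan of the next proof is that of [R-W, Theorem 4.6], which concerns completely positive bimodule maps. Here the completely positive map that witnesses decomposability need not be a bimodule map.

**Theorem 4.1.** The map $b\mapsto S_b$ is a bijection from $\mathcal B(G)$ onto the space of decomposable $C_0(X)$-bimodule maps from $C^*(G)$ to $M_t^*(G)$, and $\|S_b\|_{dec}=\|b\|_{\mathcal B}$.

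**Proof.** Lemma 3.1 gives $\|S_b\|_{dec}\le\|b\|_{\mathcal B}$. The map is injective by (1.3) and Lemma 2.1.

Let $A=C^*(G)$, and let $\Phi:A\to M_t^*(G)$ be a bimodule map. Suppose $\Phi=\Psi_{21}$, where $\Psi:A\to M_2(M_t^*(G))$ is completely positive and $\|\Psi_{jj}\|\le C$. We must find $b\in\mathcal B(G)$ with $\Phi=S_b$ and $\|b\|_{\mathcal B}\le C$.

**Step 1: A matrix of functions for each point.** Let $\Psi_{ij}^x(a)$ be the restriction of $\Psi_{ij}(a)$ to $L^2(\mu_x)$. Take the minimal Stinespring dilation of $\Psi^x$, on a separable space $\mathcal K_x$. Then

$$\Psi_{ij}^x(a)=(V_i^x)^*L_x(a)V_j^x,\qquad\|V_j^x\|^2\le C.$$

Lemma 3.2 gives projections $Q_j^x$, operators $W_j^x$, and a matrix $(p_{ij}^x)$ of functions bounded by $C$, such that

$$(W_i^x)^*L_x(f)W_j^x=\rho_x(p_{ij}^xf)\qquad(f\in C_c(G)). \tag{4.1}$$

This matrix is positive at $x$, and $\Psi_{21}^x(f)=\rho_x(p_{21}^xf)$. By (1.3), formula (4.1) determines the entries $\theta_x$-a.e.

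**Step 2: The matrix depends only on the orbit.** Let $x\sim y$ and write $\mu_x=k^2\mu_y$. By (1.1), the unitary $U:L^2(\mu_x)\to L^2(\mu_y)$ given by $Ug=kg$ intertwines $\rho_x$ and $\rho_y$ on $M^*(G)$. The entries of $\Psi$ take values in $\rho(M^*(G))$, so $\Psi_{ij}^y=U\Psi_{ij}^x(\cdot)U^*$.

Hence $L_x$ and the operators $V_j^xU^*$ form a minimal dilation of $\Psi^y$. The minimal dilation is unique up to unitary equivalence, and the construction of Lemma 3.2 respects unitary equivalence. It follows that

$$\rho_y(p_{ij}^yf)=U\rho_x(p_{ij}^xf)U^*=\rho_y(p_{ij}^xf).$$

Thus $p_{ij}^y=p_{ij}^x$ $\theta_x$-a.e.

**Step 3: Borel dependence on the point.** Consider the sections $x\mapsto L_x(a)V_j^xg$, where $a$ and $g$ run through countable dense subsets of $A$ and $C_0(X)$, and $j=1,2$. Their values are total in each $\mathcal K_x$. Their inner products

$$(L_x(a)V_j^xg\mid L_x(a')V_i^xg')=(\Psi_{ij}^x(a'^*a)g\mid g')$$

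are Borel by (2.1). They therefore make $(\mathcal K_x)$ a Borel Hilbert bundle, in which a section is Borel exactly when its inner products with these sections are Borel [D, Part II, Chapter 1].

By (2.1) again, each $L_x(a)$ is a Borel field of operators, and $V_j^xg$ is a Borel section for every bounded Borel function $g$. The range of $Q_1^x$ is spanned by countably many Borel sections, so the Gram-Schmidt process shows that $Q_1^x$ is a Borel field. Hence the sections $W_1^xg$ are Borel. The same reasoning now applies to $Q_2^x$ and $W_2^xg$. Consequently

$$x\mapsto\int fp_{ij}^x\,d\nu_{\mu_x}=(L_x(f)W_j^x1\mid W_i^x1)$$

is Borel for every $f\in C_c(G)$.

**Step 4: Assembling the functions.** Lemma 2.2 gives Borel functions $P_{ij}$ on $X\times G$ with $P_{ij}(x,\cdot)=p_{ij}^x$ $\theta_x$-a.e. After truncation, $|P_{ij}|\le C$. By Step 2 and Lemma 2.3, there are Borel functions $p_{ij}$ on $G$, bounded by $C$, that agree $\theta_x$-a.e. with $p_{ij}^x$ for every $x$.

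The matrix $(p_{ij})$ is positive at every point. By Lemma 2.4, $b=p_{21}$ lies in $\mathcal B(G)$ and $\|b\|_{\mathcal B}\le C$. By Step 1, $\Phi=S_b$. $\square$

**Theorem 4.2.** A multiplier $b$ belongs to $\mathcal B(G)$ if and only if $T_b$ is decomposable, and then $\|T_b\|_{dec}=\|b\|_{\mathcal B}$. In particular, $\mathcal B(G)$ is a Banach algebra in the norm $\|T_b\|_{dec}$.

**Proof.** Lemma 3.1 gives one implication and one inequality. If $T_b$ is decomposable, so is $S_b$. Theorem 4.1 then gives $b'\in\mathcal B(G)$ with $S_{b'}=S_b$ and

$$\|b'\|_{\mathcal B}=\|S_b\|_{dec}\le\|T_b\|_{dec}.$$

By (1.3) and Lemma 2.1, $b=b'$ off a negligible set. $\square$

## 5. Groupoids with $T_0$ Orbit Space

Theorem 3.3 represents a multiplier as a coefficient on each orbit, but gives no preferred way of doing so. When a point can be chosen from each orbit in a Borel way, a selection theorem supplies one.

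**Theorem 5.1.** Suppose $X/G$ is $T_0$. Every multiplier $b$ equals, off a negligible set, a coefficient $[\pi,\xi,\eta]$ with $\|\xi\|_\infty^2,\|\eta\|_\infty^2\le\|T_b\|$. Hence $\mathcal B(G)$ is the algebra of all multipliers, and

$$\|T_b\|=\|T_b\|_{cb}=\|T_b\|_{dec}=\|b\|_{\mathcal B}.$$

**Proof.** Let $C=\|T_b\|$. By Theorem 3.3 we may assume that $|b|\le C$ everywhere. Put $p_{21}=b$ and $p_{12}(\gamma)=\overline{b(\gamma^{-1})}$.

For $x\in X$, let $K_x$ be the set of pairs $(p_{11},p_{22})$ of elements of $L^\infty(\theta_x)$, of norm at most $C$, for which $(p_{ij})$ is positive at $x$. Theorem 3.3, applied to $\mu_x$, shows that $K_x$ is nonempty. Each term of (2.2) is an integral against a finite measure absolutely continuous with respect to $\theta_x$. Thus $K_x$ is weak\* compact.

Let $\mathfrak M$ be the ball of radius $C$ in $C_0(G)^*$, which is compact and metrizable in the weak\* topology. The set

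$$T=\{(x,m)\in X\times\mathfrak M:|m|\le C\theta_x\}$$

is Borel, being defined by countably many inequalities $|m(f)|\le C\theta_x(|f|)$. Lemma 2.2 gives a Borel function $D$ on $T\times G$, which we may take bounded by $C$, with $m=D(x,m,\cdot)\theta_x$.

Let $E$ be the set of triples $(x,m_1,m_2)$ such that $(x,m_1),(x,m_2)\in T$ and

$$(D(x,m_1,\cdot),D(x,m_2,\cdot))\in K_x.$$

This set is Borel, because (2.2) need only be tested on a countable dense subset of $C_c(G)$. Its section over $x$ is the image of $K_x$ under multiplication by $\theta_x$, so it is nonempty and compact. Uniformization gives Borel maps $m_1,m_2$ with $(x,m_1(x),m_2(x))\in E$ for every $x$.

With $\tau$ as in Theorem 1.3(a), define

$$p_{jj}(\gamma)=D\big(\tau(r\gamma),\,m_j(\tau(r\gamma)),\,\gamma\big).$$

For each $x$ the matrix $(p_{ij})$ is positive at $\tau(x)$, and hence at $x$. Lemma 2.4 gives the required coefficient, and Lemma 3.1 gives the remaining inequalities between the norms. $\square$

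## 6. The Dichotomy

We now show that if $X/G$ is not $T_0$, then $G$ reproduces the difference between coefficients and Herz-Schur multipliers of every countable group.

Let $\Gamma$ be a countable group, and let $B(\Gamma)$ be its Fourier-Stieltjes algebra. The space $B_2(\Gamma)$ of Herz-Schur multipliers (see [B-F]) consists of the functions $\varphi$ for which

$$\varphi(gh^{-1})=(v(h)\mid w(g))$$

with bounded Hilbert space valued functions $v,w$ on $\Gamma$. Its norm is the infimum of $\|v\|_\infty\|w\|_\infty$.

Choose a sequence $g_1,g_2,\dots$ in which each element of $\Gamma$ occurs infinitely often. For a binary sequence or word $z$, put $c_n(z)=g_1^{z_1}\cdots g_n^{z_n}$. The formula

$$c(z,w)=c_n(z)c_n(w)^{-1}\qquad(zF_nw)$$

does not depend on $n$, and it defines a homomorphism $c:E_0\to\Gamma$. The first lemma says that $c$ is ergodic in the sense of category.

**Lemma 6.1.** If $Z,Z'\subseteq\Omega$ are nonmeager Borel sets and $g\in\Gamma$, then there are $z\in Z$ and $w\in Z'$ with $zE_0w$ and $c(z,w)=g$.

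**Proof.** The two sets are comeager in cylinders given by words $u,v$, which we may take to have the same length $n$. Choose $m>n$ with $g_m=c_n(u)^{-1}gc_n(v)$. Extend the words to length $m$ by putting $u'=u0\cdots01$ and $v'=v0\cdots00$. Then $c_m(u')c_m(v')^{-1}=g$. For a comeager set of $y\in\Omega$, the concatenations $u'y$ and $v'y$ lie in $Z$ and $Z'$ respectively. $\square$

**Lemma 6.2.** Let $H$ be a Borel subgroupoid of $G$, let $d:H\cap X\to\Gamma$ be Borel, and let $\varphi\in B_2(\Gamma)$. Put $b(\gamma)=\varphi(d(r\gamma)d(s\gamma)^{-1})$ on $H$, and $b=0$ elsewhere. Then $\|b\|_{\mathcal B}\le\|\varphi\|_{B_2}$. If $\varphi$ is positive definite, so is $b$.

**Proof.** The condition $\beta^{-1}\alpha\in H$ defines a Borel equivalence relation on $\{\alpha\in xG:s\alpha\in H\}$. By Fubini's theorem, the integral (P) for $1_H$ is $\sum_E|\int_Ef\,d\lambda^x|^2$, summed over the countably many classes $E$ of positive measure. Thus $1_H$ is positive definite, and $\|1_H\|_{\mathcal B}\le1$ by Theorem 1.2.

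Now $b$ is the product of $1_H$ with a coefficient of the identity action on a constant bundle, for the sections $v\circ d$ and $w\circ d$ extended by zero. If $\varphi$ is positive definite, we may take $v=w$. $\square$

**Theorem 6.3.** Suppose $X/G$ is not $T_0$. There are an invariant Borel set $Y\subseteq X$ and a Borel homomorphism $\kappa:G|Y\to\Gamma$ with the following properties. For bounded $\varphi$ on $\Gamma$, let $b_\varphi=\varphi\circ\kappa$ on $G|Y$ and $b_\varphi=0$ elsewhere. Then:

(a) $b_\varphi$ is a multiplier if and only if $\varphi\in B_2(\Gamma)$, and in that case $\|T_{b_\varphi}\|_{cb}=\|\varphi\|_{B_2}$.

(b) $b_\varphi\in\mathcal B(G)$ if and only if $\varphi\in B(\Gamma)$, and in that case $\|b_\varphi\|_{\mathcal B}=\|\varphi\|_{B(\Gamma)}$.

**Proof.** Take $\iota$ from Theorem 1.3(b), and let $Y$ be the union of the orbits that meet $\iota(\Omega)$. The Borel set $\{(y,z):y\sim\iota z\}$ has countable sections over $X$. So $Y$ is Borel, and there is a Borel map $t:Y\to\Omega$ with $\iota t(y)\sim y$. Changing $t$ on $\iota(\Omega)$, we arrange that $t(\iota z)=z$. Define

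$$\kappa(\gamma)=c(t(r\gamma),t(s\gamma)).$$

**Step 1: The upper bounds.** If $\varphi$ is a coefficient of a representation $u$ of $\Gamma$, then $b_\varphi$ is a coefficient of $u\circ\kappa$, extended trivially off $G|Y$. This gives $\|b_\varphi\|_{\mathcal B}\le\|\varphi\|_{B(\Gamma)}$.

Next let $\varphi\in B_2(\Gamma)$. The Borel subgroupoids

$$G_n=\{\gamma\in G|Y:t(r\gamma)\,F_n\,t(s\gamma)\}$$

increase to $G|Y$. Lemma 6.2, with $d=c_n\circ t$, gives $\|1_{G_n}b_\varphi\|_{\mathcal B}\le\|\varphi\|_{B_2}$. By Lemma 3.4, $b_\varphi$ is a multiplier and $\|T_{b_\varphi}\|_{cb}\le\|\varphi\|_{B_2}$.

**Step 2: Points that see the whole group.** For $x\in Y$ and $g\in\Gamma$, let $\Lambda_{x,g}=\{\beta\in xG:\kappa(\beta)=g\}$. Let $Y_0$ be the Borel set of $x\in Y$ such that $\lambda^x(\Lambda_{x,g})>0$ for all $g$. We claim that $\Omega_0=\iota^{-1}(Y_0)$ is comeager.

The set $Z'=\{w:\mu_{\iota w}(t^{-1}(w))>0\}$ is Borel. The orbit of $\iota z$ is the union of the countably many sets $t^{-1}(w)$ with $wE_0z$. By Lemma 2.1, therefore, $Z'$ meets every $E_0$-class. Countably many homeomorphic images of $Z'$ then cover $\Omega$, so $Z'$ is nonmeager.

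If $w\in Z'$ and $c(z,w)=g$, then

$$\lambda_1^{\iota z}(\Lambda_{\iota z,g})\ge\mu_{\iota z}(t^{-1}(w))>0.$$

By Lemma 6.1, the set of $z$ for which $\Lambda_{\iota z,g}$ is null must be meager. This proves the claim.

**Step 3: The lower bound in (a).** For $x\in Y_0$, let $e_{x,g}\in L^1(\lambda^x)$ be the function $f_01_{\Lambda_{x,g}}$, normalized to have integral $1$. For a representation $\sigma$, a bounded Borel section $\xi$ and $f\in L^1(\lambda^x)$, put

$$\xi_x(f)=\int f(\alpha)\sigma(\alpha)\xi(s\alpha)\,d\lambda^x(\alpha).$$

If $b_\varphi=[\sigma,\xi,\eta]$ $\theta_x$-a.e., then

$$(\xi_x(f)\mid\eta_x(e_{x,g}))=\int f(\alpha)\,\varphi(g^{-1}\kappa(\alpha))\,d\lambda^x(\alpha). \tag{6.1}$$

Taking $f=e_{x,h}$ writes $\varphi(g^{-1}h)$ as an inner product of vectors bounded by $\|\xi\|_\infty$ and $\|\eta\|_\infty$. After replacing $g,h$ by their inverses, this says $\|\varphi\|_{B_2}\le\|\xi\|_\infty\|\eta\|_\infty$. Theorem 3.3, applied to $\mu_x$ for one $x\in Y_0$, now finishes the proof of (a).

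**Step 4: The lower bound in (b).** Suppose $b_\varphi=[\sigma,\xi,\eta]$ off a negligible set. Then (6.1) holds at every $x\in Y_0$.

Let $\mathcal E(x)$ be the closure of $\{\xi_x(f):f\in L^1(\lambda^x)\}$, and let $\eta^g(x)$ be the projection of $\eta_x(e_{x,g})$ onto $\mathcal E(x)$. The spaces $\mathcal E(x)$ are spanned by countably many Borel sections, so $\eta^g$ is a Borel section over $Y_0$. It is bounded by $\|\eta\|_\infty$. Within $\mathcal E(x)$, the vector $\eta^g(x)$ is determined by its inner products with the vectors $\xi_x(f)$, which are given by the right side of (6.1).

Let $\delta$ be an arrow from $y\in Y_0$ to $x\in Y_0$. Left invariance gives $\sigma(\delta)\xi_y(f)=\xi_x(f(\delta^{-1}\cdot))$. Hence $\sigma(\delta)\mathcal E(y)=\mathcal E(x)$, and (6.1) yields

$$\sigma(\delta)\eta^g(y)=\eta^{\kappa(\delta)g}(x).$$

For $z\in\Omega_0$ put $q_z(g,h)=(\eta^h(\iota z)\mid\eta^g(\iota z))$, a Borel function of $z$. We have shown that

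$$q_z(kg,kh)=q_w(g,h)\qquad\text{if }z,w\in\Omega_0,\ zE_0w,\ c(z,w)=k. \tag{6.2}$$

Fix $g,h,k$, and suppose $q_z(kg,kh)\ne q_z(g,h)$ on a nonmeager set. Then there are disjoint open sets $U,U'\subseteq\mathbb C$ for which

$$Z=\{z\in\Omega_0:q_z(kg,kh)\in U,\ q_z(g,h)\in U'\}$$

is nonmeager. Lemma 6.1 gives $z,w\in Z$ with $c(z,w)=k$, contradicting (6.2).

Since $\Gamma$ is countable, some $z\in\Omega_0$ therefore satisfies $q_z(kg,kh)=q_z(g,h)$ for all $g,h,k$. Put $x=\iota z$. The formula $u(k)\eta^g(x)=\eta^{kg}(x)$ defines a unitary representation of $\Gamma$ on the closed span of the vectors $\eta^g(x)$. Let $v$ be the projection of $\xi_x(e_{x,1})$ onto this span, where $1$ is the identity of $\Gamma$. By (6.1),

$$\varphi(g)=(v\mid\eta^{g^{-1}}(x))=(u(g)v\mid\eta^1(x)).$$

Thus $\varphi\in B(\Gamma)$ and $\|\varphi\|_{B(\Gamma)}\le\|\xi\|_\infty\|\eta\|_\infty$. $\square$

It remains to choose the group. The following estimates are classical consequences of the work of Leinert [L].

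**Lemma 6.4.** Let $\Gamma$ be the free group on $a_1,a_2,\dots$. Let $\varphi(a_k)=k^{-1/2}$, with $\varphi=0$ elsewhere, and let $\varphi_n=1_{\{a_1,\dots,a_n\}}\varphi$. Then $\varphi_n\in B(\Gamma)$ and $\|\varphi-\varphi_n\|_{B_2}\to0$, but $\varphi\notin B(\Gamma)$.

**Proof.** Let $\psi$ be a bounded function supported on the generators. If $gh^{-1}$ is a generator, one of the reduced words $g,h$ is obtained from the other by deleting its first letter. So the matrix $(\psi(gh^{-1}))$ is the sum of one with at most one nonzero entry in each row and one with at most one in each column. Each of these factors through $\ell^2(\Gamma)$ with bound $\|\psi\|_\infty$. Hence $\|\psi\|_{B_2}\le2\|\psi\|_\infty$, and $\|\varphi-\varphi_n\|_{B_2}\to0$.

The finitely supported function $\varphi_n$ lies in $B(\Gamma)$, and its norm there equals its norm as a functional on the reduced $C^*$-algebra [Ey]. Convolution by $\varphi_n$ on $\ell^2(\Gamma)$ has norm at most $2\|\varphi_n\|_{\ell^2}$ [H1, Lemma 1.4]. Pairing the functional with this operator gives

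$$\|\varphi_n\|_{\ell^2}\le2\|\varphi_n\|_{B(\Gamma)}.$$

Finally, $\varphi_n$ is the product of $\varphi$ with the indicator of the subgroup generated by $a_1,\dots,a_n$, and this indicator is positive definite. If $\varphi$ were in $B(\Gamma)$, the norms $\|\varphi_n\|_{\ell^2}$ would be bounded, which they are not. $\square$

**Theorem 6.5.** The following are equivalent.

(a) $X/G$ is $T_0$.

(b) $\mathcal B(G)$ is complete in the norm $\|T_b\|_{cb}$.

(c) $\|T_b\|_{cb}=\|b\|_{\mathcal B}$ for every $b\in\mathcal B(G)$.

(d) Every multiplier belongs to $\mathcal B(G)$.

**Proof.** Theorem 5.1 shows that (a) implies (c) and (d). Also (c) implies (b), since the coefficient norm is complete.

Suppose (a) fails, and apply Theorem 6.3 to the functions of Lemma 6.4. The function $b_\varphi$ is a multiplier outside $\mathcal B(G)$, so (d) fails. The functions $b_{\varphi_n}$ lie in $\mathcal B(G)$, and $T_{b_{\varphi_n}}\to T_{b_\varphi}$ in the completely bounded norm. Since $T_b$ determines $b$, this Cauchy sequence has no limit in $\mathcal B(G)$. So (b) fails. $\square$

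By Theorem 3.3, the function $b_\varphi$ is a coefficient almost everywhere for each individual $\mu\in\mathcal Q$. This explains why Theorem 6.5 is consistent with the measured theory of [Re2].

## 7. Continuous Counter-examples

Let $B(G)$ be the algebra of continuous elements of $\mathcal B(G)$. Theorem 6.2 of [R-W] asserts that it too is complete in the norm $\|T_b\|_{cb}$. In this section $G$ is étale and $\lambda$ consists of counting measures, so only the empty set is negligible.

The simplest example is $G=E_0$, with the étale topology in which each $F_n$ is a compact open subgroupoid. Here we may take $\iota$ and $t$ to be the identity in the proof of Theorem 6.3. Then $b_\varphi=\varphi\circ c$ is continuous, and

$$\varphi\circ c\in\mathcal B(E_0)\quad\text{only if}\quad\varphi\in B(\Gamma). \tag{7.1}$$

We transplant this example to other étale groupoids by a version of Glimm's construction [G].

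**Theorem 7.1.** An étale groupoid $G$ has $B(G)$ complete in the norm $\|T_b\|_{cb}$ if and only if $X/G$ is $T_0$. If $X/G$ is not $T_0$, some sequence of linear combinations of continuous positive definite functions converges in that norm to a continuous multiplier outside $\mathcal B(G)$.

**Proof.** If $X/G$ is $T_0$, the norm is complete on $\mathcal B(G)$ and dominates the supremum norm. Hence $B(G)$ is closed.

Suppose $X/G$ is not $T_0$. If all orbits were discrete, each would be open in its closure, and distinct orbits would have distinct closures. So there is a point $x_0$ that is not isolated in its orbit.

**Step 1: A tower of bisections.** Fix a metric on $X$, and symmetric compact sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover $G$. Let $W_0$ be a relatively compact open neighborhood of $x_0$ in $X$, and put $O_\emptyset=W_0$.

We choose relatively compact open bisections $D_n$, with $x_0\in W_n=s(D_n)$ and $W_n'=r(D_n)$. For words $u$ of length $n-1$ we put $O_{u0}=O_uW_n$ and $O_{u1}=O_uD_n$. We require:

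(i) $W_n$ and $W_n'$ have disjoint closures contained in $W_{n-1}$;

(ii) the sets $U_u=r(O_u)$, for $|u|=n$, have diameter less than $1/n$;

(iii) $O_{u1}O_{v0}^{-1}\cap K_n=\emptyset$ whenever $|u|=|v|=n-1$.

At stage $n$, the closure of $\bigcup_{|u|=|v|=n-1}O_u^{-1}K_nO_v$ is compact. It therefore contains only finitely many arrows with source $x_0$. Infinitely many arrows go from $x_0$ into $W_{n-1}\setminus\{x_0\}$, so one of them lies outside this compact set. Any sufficiently small open bisection around it serves as $D_n$.

For $|u|=n$, the bisections $O_u$ have source $W_n$ and pairwise disjoint ranges, and $\overline{U_{uj}}\subseteq U_u$. Hence

$$H_n=\bigcup_{|u|=|v|=n}O_uO_v^{-1}$$

is an open subgroupoid with unit space $X_n=\bigcup_{|u|=n}U_u$. The part of $O_uO_v^{-1}$ with source in $U_{vj}$ is $O_{uj}O_{vj}^{-1}$. Consequently, for $l\le n$, an arrow of $H_l$ with one end in $X_n$ belongs to $H_n$.

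Setting $\kappa=c_n(u)c_n(v)^{-1}$ on $O_uO_v^{-1}$ therefore gives a well defined function on $\bigcup_nH_n$. Put $A_0=H_0$ and $A_n=H_n\setminus\bigcup_{l<n}H_l$. For $n\ge1$, the set $A_n$ is the union of the bisections in (iii) and their inverses. So it is open and disjoint from $K_n$.

**Step 2: The functions.** Choose $h_n\in C_c(W_n)$ with $0\le h_n\le1$ and $h_n=1$ on $W_{n+1}\cup W_{n+1}'$. Define $k_n\in C_c(X_n)$ by $k_n(r\beta)=h_n(s\beta)$ for $\beta\in O_u$, $|u|=n$, and extend it by zero. Then $k_n=1$ on $X_{n+1}$. Also $k_n\circ r=k_n\circ s$ on $H_l$ for $l\le n$.

For bounded $\psi$ on $\Gamma$, put

$$b_\psi=\sum_{n\ge0}1_{A_n}\,(k_n\circ s)\,(\psi\circ\kappa).$$

The $n$th term belongs to $C_c(A_n)$, and the sum is locally finite. Thus $b_\psi$ is bounded and continuous.

Fix $n$, and put $e_m=(k_m-k_{m+1})^{1/2}$ for $m<n$ and $e_n=k_n^{1/2}$. The sum of the terms with index at most $n$ equals

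$$\sum_{m=0}^n(e_m\circ r)(e_m\circ s)\,1_{H_m}\,(\psi\circ\kappa). \tag{7.2}$$

Indeed, at $\gamma\in A_l$ with $l\le n$, the terms with $m<l$ vanish. The others add up to

$$\sum_{m=l}^ne_m(s\gamma)^2\,\psi(\kappa\gamma)=k_l(s\gamma)\,\psi(\kappa\gamma).$$

We have $\sum_me_m^2=k_0\le1$. By Lemma 6.2 and a direct sum of representations, the coefficient norm of (7.2) is at most $\|\psi\|_{B_2}$. Lemma 3.4 now gives

$$\|T_{b_\psi}\|_{cb}\le\|\psi\|_{B_2}. \tag{7.3}$$

If $\psi$ is positive definite, so is each function (7.2), and hence so is $b_\psi$. Thus for $\psi\in B(\Gamma)$, the function $b_\psi$ is a linear combination of continuous positive definite functions.

**Step 3: Restriction to $E_0$.** For $z\in\Omega$, let $\iota z$ be the unique point of $\bigcap_nU_{z|n}$, where $z|n$ is the initial word of length $n$. For $zF_nw$, let $J(z,w)$ be the arrow of $O_{z|n}O_{w|n}^{-1}$ with source $\iota w$. By Step 1 this arrow does not depend on $n$, and its range is $\iota z$. So $J:E_0\to G$ is a continuous homomorphism.

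Every $k_n$ equals $1$ on $\iota(\Omega)$, so $b_\psi\circ J=\psi\circ c$. Pulling a representation back along $J$ and using (7.1), we see that $b_\psi\in\mathcal B(G)$ implies $\psi\in B(\Gamma)$.

Finally, take $\varphi_n$ and $\varphi$ from Lemma 6.4. By (7.3), $b_{\varphi_n}\to b_\varphi$ in the completely bounded norm, while $b_\varphi\notin\mathcal B(G)$. $\square$

Theorem 6.5 settles the question of completeness for $\mathcal B(G)$ for all groupoids under consideration. For the subalgebra $B(G)$, we have proved that the $T_0$ condition is necessary only in the étale case, and we do not know whether it is necessary in general.
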